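\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}_{\psi_N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}_N}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

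\title[Exact large deviation rates for Bose gases]{Exact large deviation rates for the ground state of Bose gases in the Gross--Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large deviations of one-particle observables in the ground state of $N$ bosons on the unit torus, in the Gross--Pitaevskii regime as well as in the mean-field regime. The interaction need not be small. For every bounded observable with non-zero variance we show that the rate function exists and is analytic near the mean, and we express it through an imaginary-time Gross--Pitaevskii system. Our results prove a conjecture of Nam and Rademacher. For observables that preserve positivity up to an additive constant, we determine the whole upper tail by a variational formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $\T=\R^3/\mathbb{Z}^3$. We study $N$ bosons on $\T$ with Hamiltonian
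\begin{equation}\label{def:H}
H_N=\sum_{j=1}^N(-\Delta_{x_j})+\sum_{i<j}\Big[V_N(x_i-x_j)+\frac1N v(x_i-x_j)\Big],\qquad V_N(x)=N^2V(Nx),
\end{equation}
on the space $L^2_s(\T^N)$ of symmetric functions. Throughout the paper we assume that
\begin{itemize}
\item $0\le V\in L^2(\R^3)$ is radial and compactly supported, with scattering length $\fa$;
\item $v$ is real and even, and $0\le\widehat v\in\ell^1(2\pi\mathbb{Z}^3)$.
\end{itemize}
Either potential may vanish. The case $v=0$ is the Gross--Pitaevskii regime, and $V=0$ is the mean-field model of \cite{R}. The normalized ground state $\psi_N$ is unique up to a phase, and we choose it continuous and strictly positive. It exhibits Bose--Einstein condensation in the constant function $\varphi_0=1$; see \cite{LS} and \eqref{eq:BEC} below.

\subsection{Probabilistic approach}
Let $O\neq0$ be a bounded self-adjoint operator on $L^2(\T)$. After subtracting a constant we always assume $\langle\varphi_0,O\varphi_0\rangle=0$. Write $O^{(j)}$ for its action on the $j$-th particle. The average $O_N=N^{-1}\sum_jO^{(j)}$ is a random variable with law $\bP[O_N\in A]=\langle\psi_N,1_A(O_N)\psi_N\rangle$, and condensation implies that $O_N\to0$ in probability. We ask whether the limits
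\begin{equation}\label{def:I}
I(x)=-\lim_{N\to\infty}\frac1N\log\bP[O_N>x],\qquad
\Lambda(\lambda)=\lim_{N\to\infty}\frac1N\log\langle\psi_N,e^{\lambda NO_N}\psi_N\rangle
\end{equation}
exist, and what they are. Without interaction the $O^{(j)}$ are independent, and Cram\'er's theorem gives the answer.

\subsection{Results}
The limits depend on the potentials only through $W=v+8\pi\fa\,\delta$. We put
\[
\|W\|=\|v\|_1+8\pi\fa,\qquad \widehat W(p)=\widehat v(p)+8\pi\fa,\qquad \epsilon_p=\big(|p|^4+2p^2\widehat W(p)\big)^{1/2}.
\]
Write $g=O\varphi_0=g_1+ig_2$ with real $g_1,g_2$, and define the variance
\begin{equation}\label{def:var}
\varsigma^2=\sum_{p\in2\pi\mathbb{Z}^3\setminus\{0\}}\Big(\frac{p^2}{\epsilon_p}|\widehat g_1(p)|^2+\frac{\epsilon_p}{p^2}|\widehat g_2(p)|^2\Big).
\end{equation}
It is comparable to $\|g\|_2^2$. We call $O$ \emph{quasi-positive} if, for some real $c$, the operator $O+c$ maps non-negative functions to non-negative functions. Examples, up to centering, are real multiplication operators, projections onto non-negative orbitals, and sums of these.

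\begin{theorem}\label{thm:ldp}
There are $c,C>0$, depending only on $W$, such that the following holds for every bounded $O$ as above.
\begin{enumerate}
\item[(i)] If $\varsigma>0$, then $I(x)$ exists and is real analytic for $0<x\le c\varsigma^2/\|O\|$, and there
\[
\Big|I(x)-\frac{x^2}{2\varsigma^2}\Big|\le C\,\frac{\|O\|\,x^3}{\varsigma^4}.
\]
If $\varsigma=0$, then $\limsup_N N^{-1}\log\bP[O_N>x]\le-cx/\|O\|$ for all $x>0$.
\item[(ii)] If $O$ is quasi-positive, then $I(x)\in[0,\infty]$ exists for all $x>0$, except possibly at the one point beyond which it is infinite.
\item[(iii)] Let $x>0$ lie strictly below the top of the support of the spectral measure of $O$ in $\varphi_0$. Then $I(x)$ exists if $\|W\|$ is small enough, depending on $O$ and $x$.
\end{enumerate}
In each case $I$ is the Legendre transform of the function $\Lambda$ of Theorem \ref{thm:main} below.
\end{theorem}

\subsubsection*{Regime of large deviations}
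The closest earlier result is that of Rademacher \cite{R}, which builds on the dynamical estimates of \cite{KRS,RSe}. It assumes that $V=0$, that $v$ is small, and that $(1-\Delta)O(1-\Delta)^{-1}$ is bounded. For small $x$ it gives upper and lower bounds that agree up to $O(x^{5/2})$. Theorem \ref{thm:ldp} removes these three assumptions and proves that the limit exists.

In the Gross--Pitaevskii regime, exponential estimates are known for the number of excitations and for other observables with $O\varphi_0=0$ \cite{NR,R2,BBR}. Nam and Rademacher \cite[Remark 1.3]{NR} conjectured that for every bounded $O$ there is $\sigma_0>0$ with
\[
\limsup_{N\to\infty}\frac1N\log\bP[O_N>x]\le-\frac{x^2}{2\sigma_0^2}+O(x^{5/2})\qquad\text{for small }x>0 .
\]
This follows from Theorem \ref{thm:ldp}(i).

\subsubsection*{Regime of standard deviations}
On the scale $x\sim N^{-1/2}$ there is a central limit theorem in the Gross--Pitaevskii regime \cite{RS} and an Edgeworth expansion in the mean-field regime \cite{BP}. With $e^{2\mu_p}=p^2/\epsilon_p$, formula \eqref{def:var} reads
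\[
\varsigma^2=\sum_{p\ne0}\big|\cosh(\mu_p)\widehat g(p)+\sinh(\mu_p)\overline{\widehat g(-p)}\big|^2 .
\]
This is the Bogoliubov variance of \cite{RS}. It is the quantity $\|f\|^2$ of \cite{R}, with the second term of $f$ read with a complex conjugate.

\medskip
To describe $\Lambda$, let $\sigma=(\sigma_t)_{t<0}$ be a complex function on $(-\infty,0)\times\T$ with $\int\sigma_t=0$. Let $u_\sigma$ be the value at $t=0$ of the solution of
\begin{equation}\label{eq:u}
\partial_tu=\Delta u-(W*\sigma)u,\qquad u_{-\infty}=1 .
\end{equation}
With $D(\rho)=\int\rho\,(W*\rho)$, where no complex conjugate is taken, we define the action
\[
\mathcal{A}_\lambda(\sigma)=\log\langle u_\sigma,e^{\lambda O}u_\sigma\rangle+\Re\int_{-\infty}^0D(\sigma_t)\,dt .
\]

\begin{theorem}\label{thm:main}
Let $O$ be as above.
\begin{enumerate}
\item[(i)] There is $\lambda_0>0$, depending only on $W$, such that $\Lambda(\lambda)$ exists and is analytic for $|\lambda|<\lambda_0/\|O\|$. It equals $\mathcal{A}_\lambda(\sigma)$, where $\sigma$ is the solution, constructed in Lemma \ref{lem:inst}, of \eqref{eq:u} coupled to
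\begin{equation}\label{eq:w}
-\partial_tw=\Delta w-(W*\sigma)w,\qquad w_0=\overline{e^{\lambda O}u_0},\qquad \sigma=\frac{uw}{\int uw}-1 .
\end{equation}
Any prescribed $\lambda_0$ is admissible if $\|W\|$ is small enough. Moreover $\Lambda''(0)=\varsigma^2$, and $\Lambda$ extends holomorphically to $|z|\le c/\|O\|$ with $|\Lambda(z)|\le C\varsigma^2|z|^2$.
\item[(ii)] If $O$ is quasi-positive, then $\Lambda(\lambda)$ exists for all $\lambda\ge0$, is continuously differentiable, and
\[
\Lambda(\lambda)=\inf_{\sigma\in\Sigma}\mathcal{A}_\lambda(\sigma).
\]
Here $\Sigma$ consists of the real, bounded, measurable $\sigma$ with $\int\sigma_t=0$ that vanish for large $|t|$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
We use the G\"artner--Ellis argument. Suppose that $\Lambda$ exists and is $C^1$ on $[0,\bar\lambda)$, with $\Lambda'(0)=0$, and put $\Lambda^*(x)=\sup_{0\le\lambda<\bar\lambda}(\lambda x-\Lambda(\lambda))$. Markov's inequality gives $\limsup N^{-1}\log\bP[O_N>x]\le-\Lambda^*(x)$. If $x<x'=\Lambda'(\lambda)$, then $O_N\to x'$ in probability under the law tilted by $e^{\lambda NO_N}$, so the lower limit is at least $-\Lambda^*(x')$. Letting $x'\downarrow x$ gives $I(x)=\Lambda^*(x)$ for $0<x<\Lambda'(\bar\lambda-)$.

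If $\bar\lambda=\infty$, then $\Lambda^*=\infty$ beyond $\Lambda'(\infty)$. This proves (ii). For (i), Cauchy's estimate gives $|\Lambda'''|\le C\varsigma^2\|O\|$, and hence $\Lambda''\ge\varsigma^2/2$, for $|\lambda|\le c/\|O\|$ with a smaller $c$. The assertions for $\varsigma>0$ follow by inverting $\Lambda'$. If $\varsigma=0$, then $\Lambda=0$ on this interval. For (iii), choose $\lambda>0$ with $\log\langle\varphi_0,e^{\lambda O}\varphi_0\rangle>\lambda x$. By Lemma \ref{lem:inst}(b), $\Lambda(\lambda)$ tends to the left side as $\|W\|\to0$. Hence $\Lambda'(\lambda)>x$ for small $\|W\|$.
\end{proof}

\subsubsection*{What is not proved}
We do not prove that $I(x)$ exists for all $x$ and all bounded $O$ at fixed interaction. For non-local pair interactions this can fail, already for two modes with occupation numbers $n_0,n_1$. For small $\eps>0$, consider $n_1+\eps N^{-1}(a_1^*(n_0-n_1)a_0+\mathrm{h.c.})$. This is a Jacobi matrix with off-diagonal entries
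\[
j_n=\eps N^{-1}(N-1-2n)\sqrt{(n+1)(N-n)},\qquad 0\le n<N .
\]
For odd $N$ one entry vanishes, and the ground state is supported in $n_1<N/2$. For even $N$ we have $\prod_n|j_n/N|\ge e^{-CN}$, and the three-term recursion shows that $n_1=N$ has probability at least $e^{-C'N}$. So there is no rate for $n_1/N>x$ when $\frac12<x<1$.

\subsubsection*{Idea of the proof}
For a positive one-particle operator $G$ let
\[
\cF(G)=N^{-1}\log\langle\psi_N,G^{\otimes N}\psi_N\rangle .
\]
We differentiate $\cF$ along a path $G_t$ and control the derivative with the eigenvalue equation, in the spirit of Agmon estimates \cite{Ag} and of \cite{NR}. The path is built from a solution of \eqref{eq:u}, \eqref{eq:w}, which makes the resulting upper bound sharp. The bound also holds for complex $\lambda$ and is an equality at $\lambda=0$, so the maximum principle yields the lower bound. For quasi-positive $O$, the lower bound comes from relative entropy and convex duality instead.

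The main obstacle is that $G^{\otimes N}$ disturbs the correlations on the scale $1/N$. We restore them with a pair creation operator $e^X$, which changes norms only by a factor $e^{o(N)}$. It is a non-unitary version, of coupled cluster type \cite{CAS}, of the quadratic renormalization used for instance in \cite{HST}. Our completion of squares is related to \cite{BBCO}. Imaginary-time trajectories are used in physics to describe rare fluctuations of ground states \cite{Ab}. For positive solutions, the two evolution equations in \eqref{eq:u}, \eqref{eq:w} are the Hopf--Cole form of a mean field game \cite{CLLP}.

\subsubsection*{Structure of the paper}
Section \ref{sec:tilt} reduces upper bounds on $\cF$ to a one-particle inequality. Section \ref{sec:prel} solves \eqref{eq:u}, \eqref{eq:w} and provides the entropy estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Tilted ground states}\label{sec:tilt}

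We write $(\phi,\chi)=\int\phi\chi$ for the bilinear pairing, $G^\tp$ for the corresponding transpose, and $P_L$ for the projection onto momenta $|p|\le L$. We set $\cE(\phi)=\|\nabla\phi\|_2^2+\frac12D(|\phi|^2)$ and $e_0=\cE(1)$, and denote the ground state energy by $E_N$. We often use that
\begin{equation}\label{eq:mono}
0\le G\le(1+\eps)G'\quad\Longrightarrow\quad\cF(G)\le\cF(G')+\eps .
\end{equation}

\subsection{Scattering solution}
Let $\omega$ solve $-2\Delta\omega=V(1-\omega)$ on $\R^3$ and vanish at infinity. Then $0\le\omega\le1$, $\omega=\fa/|x|$ for large $|x|$, and
\[
\int V(1-\omega)=\int\big(2|\nabla\omega|^2+V(1-\omega)^2\big)=8\pi\fa .
\]
Fix a smooth radial $0\le\vartheta\le1$ that equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For large $N$ put
\[
\ell=N^{-2/3},\qquad\omega_N(x)=\omega(Nx)\vartheta(x/\ell),\qquad U_N=2\Delta\omega_N+V_N(1-\omega_N).
\]
By scaling,
\begin{equation}\label{eq:omega}
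\begin{gathered}
\|\omega_N\|_1\le C\ell^2/N,\qquad\|\omega_N\|_2\le C\ell^{1/2}/N,\qquad\|\nabla\omega_N\|_1\le C\ell/N,\\
N\int\big(|\nabla\omega_N|^2+\tfrac12V_N(1-\omega_N)^2\big)\to4\pi\fa .
\end{gathered}
\end{equation}
The function $U_N$ is supported in $\ell\le|x|\le2\ell$, is bounded by $C/(N\ell^3)$, and has integral $8\pi\fa/N$. Therefore
\begin{equation}\label{eq:U}
|N\widehat U_N(r)|\le C,\qquad N\widehat U_N(r)\to8\pi\fa,\qquad\sum_{r\ne0}|r|^{-2}|N\widehat U_N(r)|^2\le C/\ell .
\end{equation}
For the last bound, split the sum at $|r|=1/\ell$ and use Parseval's identity.

\begin{lemma}\label{lem:trial}
Let $\phi>0$ be smooth and normalized. Put $\Xi=\phi^{\otimes N}$, $\Omega=\sum_{i<j}\omega_N(x_i-x_j)$ and $\Phi=(1-\Omega)\Xi$. Then $\|\Phi-\Xi\|\to0$ and $N^{-1}\langle\Phi,H_N\Phi\rangle\to\cE(\phi)$, uniformly along smooth compact paths of such $\phi$. In particular $\limsup E_N/N\le e_0$.
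\end{lemma}

\begin{proof}
Let $\mathbb{E}$ be the expectation for the product density $\Xi^2$. Then
\[
\mathbb{E}\,\Omega^2\le C\big(N^4\|\omega_N\|_1^2+N^2\|\omega_N\|_2^2\big)\to0 .
\]
The same bound holds for $\Omega-\omega_N(x_1-x_2)$ conditionally on $x_1,x_2$. Next, $\mathbb{E}|\nabla_1\Omega|\le C\ell$ and $\mathbb{E}|\nabla_1\Omega|^2=(N-1)\mathbb{E}|\nabla\omega_N(x_1-x_2)|^2+O(\ell^2)$. Up to $o(1)$, the energy per particle is therefore
\[
\|\nabla\phi\|_2^2+\mathbb{E}\big[N|\nabla\omega_N|^2+\tfrac N2V_N(1-\omega_N)^2+\tfrac12v\big](x_1-x_2),
\]
and \eqref{eq:omega} applies.
\end{proof}

\subsection{Energy of a tilted state}
We call $G$ a \emph{weight} if it is positive and invertible and $G=m+K$, where $m>0$ is a smooth function and $K$ has a smooth kernel. For $\chi\in H^1(\T)$ with $\langle\chi,G\chi\rangle=1$ we put
\[
\cE_G(\chi)=\Re\Big[\langle\nabla G\chi,\nabla\chi\rangle+\tfrac12D\big(\overline{G\chi}\,\chi\big)\Big],\qquad y(\chi)=1+\|\nabla\chi\|_2^2+\fa\|\chi\|_4^4 .
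\]
Since $\overline{G\chi}\chi-m|\chi|^2$ is bounded in $L^2$, we have
\begin{equation}\label{eq:coer}
\cE_G(\chi)\ge C^{-1}y(\chi)-C .
\end{equation}

Consider first $G=e^fB^2e^f$. Here $f$ is real and smooth, and $B$ is positive, invertible and equal to $1$ on the range of $1-P_M$ for some $M$. Let $L\ge M$, $P=P_L$ and $Q=1-P$. Let $a_x$ be the annihilation field on Fock space, with Fourier coefficients $a_p$. For a one-particle operator $T$, we write $(Ta)_x$ for $T$ applied to $a_x$ in the variable $x$, so that $a_xT^{\otimes N}=T^{\otimes(N-1)}(Ta)_x$. Define
\begin{gather*}
\bb=Ba,\qquad\cc=B^{-1}a,\qquad J^B_{xy}=(P\cc)_x(P\cc)_y-(P\bb)_x(P\bb)_y,\\
X=\frac12\iint\omega_N(x-y)\,(Qa)_x^*(Qa)_y^*\,J^B_{xy}\,dx\,dy .
\end{gather*}
The operator $X$ preserves the particle number. It creates particles only in the range of $Q$ and annihilates them only in the range of $P$. In particular, the operators $X$ belonging to different $B$ commute. The tilted state is
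\[
\Psi_N=S\psi_N/\|S\psi_N\|,\qquad S=e^X(Be^f)^{\otimes N}.
\]

We use the quantum de Finetti theorem in the following form \cite[Section 2]{LNR}. Suppose that $\Psi_N\in L^2_s(\T^N)$ are normalized and $\|\nabla_1\Psi_N\|$ is bounded. Then there are a subsequence and a probability measure $\mu$ on the unit sphere of $L^2(\T)$ such that, for every $k$, the $k$-particle density matrices converge in trace norm to $\int|\phi^{\otimes k}\rangle\langle\phi^{\otimes k}|\,d\mu(\phi)$.

\begin{lemma}\label{lem:energy}
There is a constant $C$, locally uniform in $B$ and $f$, such that the following holds for $L\ge C$. The norms $\|\nabla_1\Psi_N\|$ are bounded in $N$. If, along a subsequence, $E_N/N\to e$ and $\Psi_N$ has de Finetti measure $\mu$, then
\[
\int\cE_G(e^{-f}B^{-1}\phi)\,d\mu(\phi)\le e+C/L .
\]
\end{lemma}

\begin{proof}
We write $\Psi=\Psi_N$. Constants $C$ do not depend on $L$, while $O(\cdot)$ and $o(\cdot)$ may. Operator norms refer to states with at most $N$ particles. By a \emph{pair operator} we mean a finite, $N$-independent sum $J_{xy}=\sum j_{pp'}(x,y)a_pa_{p'}$ with trigonometric polynomials $j_{pp'}$. Its symbol is the function $J[\phi](x)=\sum j_{pp'}(x,x)\widehat\phi(p)\widehat\phi(p')$. The functions $\omega_N,V_N,U_N,v$ are evaluated at $x-y$.

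\smallskip
\emph{The conjugated fields.} Put $Y_x=[a_x,X]$ and $Y'_x=[a_x,X^*]$. Then $[X,Y_x]=[X^*,Y'_x]=0$, so
\begin{equation}\label{eq:conj}
e^Xa_xe^{-X}=a_x-Y_x,\qquad e^{-X^*}a_xe^{X^*}=a_x+Y'_x .
\end{equation}
Applying $Q\otimes Q$ to $\omega_Nj_{pp'}$ removes $O(1)$ low Fourier modes, each with coefficient $O(\|\omega_N\|_1)$. Thus $Y_x=\int\omega_N\,a_y^*J^B_{xy}\,dy$, up to a trigonometric polynomial in $x$ of bounded degree and norm $O(\ell^2\sqrt N)$. Also $Y'_x$ is a trigonometric polynomial in $x$ of bounded degree. By \eqref{eq:omega} and the usual bounds on creation operators, we have, uniformly in $x,y$,
\begin{equation}\label{eq:Y}
\begin{gathered}
\|X\|=O(\ell^{1/2}N),\qquad\|Y_x\|+\|Y'_x\|+\|\nabla Y'_x\|=O(\sqrt{\ell N}),\\
\Big\|\nabla Y_x-\int\nabla\omega_N\,a_y^*J^B_{xy}\,dy\Big\|=O(\sqrt{\ell N}),\\
\|[\cc_x,Y_y]-\omega_NJ^B_{xy}\|+\|[\bb_x,Y'_y]\|=O(\ell^{1/2}).
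\end{gathered}
\end{equation}
The same bounds hold with $BY'$ in place of $Y'$.

Set $\sL=\bb+BY'$ and $\sR=\cc-Y$. With $S$ acting on each particle sector, \eqref{eq:conj} gives $a_xS^*=S^*e^{f(x)}\sL_x$ and $a_xS^{-1}=S^{-1}e^{-f(x)}\sR_x$. Both $S$ and $S^*$ preserve $H^1$. Testing $(H_N-E_N)S^{-1}\Psi=0$ against $S^*\Psi$, we obtain
\begin{equation}\label{eq:test}
\begin{split}
E_N={}&\int\langle\nabla\sL_x\Psi,\nabla\sR_x\Psi\rangle+\frac12\iint V_N\langle\sL_x\sL_y\Psi,\sR_x\sR_y\Psi\rangle\\
&-\int\langle(T_f\sL)_x\Psi,\sR_x\Psi\rangle+\frac1{2N}\iint v\,\langle\sL_x\sL_y\Psi,\sR_x\sR_y\Psi\rangle,
\end{split}
\end{equation}
where $T_f=2\nabla f\cdot\nabla+\Delta f+|\nabla f|^2$. Expand the products and commute $\bb,\cc$ to the right. Then \eqref{eq:Y} shows that
\begin{equation}\label{eq:pairs}
\sL_x\sL_y\Psi\simeq\bb_x\bb_y\Psi,\qquad\sR_x\sR_y\Psi\simeq(\cc_x\cc_y-\omega_NJ^B_{xy})\Psi,
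\end{equation}
with errors whose squared norm in $L^2((V_N+N^{-1})\,dx\,dy)$ is $O(\ell N)$.

\smallskip
\emph{A priori bound.} Consider the Hilbert space of pairs $(\xi_x,\xi'_{xy})$ of Fock space valued functions, the first with three components, with squared norm
\[
\frac1N\int\|\xi_x\|^2+\frac1{2N}\iint V_N\|\xi'_{xy}\|^2 .
\]
For a pair operator $J$ and a one-particle operator $T$, it contains the vectors
\begin{gather*}
\cD=(\nabla\bb_x\Psi,\ \bb_x\bb_y\Psi),\qquad\mathcal{G}(T)=(\nabla(Ta)_x\Psi,\ 0),\\
\cC(J)=\Big(-\int\nabla\omega_N\,a_y^*J_{xy}\Psi\,dy,\ (1-\omega_N)J_{xy}\Psi\Big),\\
\mathcal{R}=\big(0,\ [(\cc-\bb)_x(Qa)_y+(Qa)_x(\cc-\bb)_y]\Psi\big).
\end{gather*}
Here $T$ always involves only finitely many Fourier modes. The bracket in $\mathcal{R}$ equals $\cc_x\cc_y-\bb_x\bb_y-J^B_{xy}$. By \eqref{eq:Y} and \eqref{eq:pairs}, the first line of \eqref{eq:test} divided by $N$ is therefore
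\begin{equation}\label{eq:main}
\big\langle\cD+o(1),\ \cD+\mathcal{G}(B^{-1}-B)+\cC(J^B)+\mathcal{R}+o(1)\big\rangle .
\end{equation}
Since $\|(\cc-\bb)_x\|\le C\sqrt N$ and $Qa=Q\bb$, we have $\|\mathcal{R}\|\le C\min(1,\|\cD\|/L)$. Normal ordering gives
\begin{equation}\label{eq:CJ}
\|\cC(J)\|^2=\frac1N\iint\big(|\nabla\omega_N|^2+\tfrac12V_N(1-\omega_N)^2\big)\|J_{xy}\Psi\|^2+O(N^2\|\nabla\omega_N\|_1^2),
\end{equation}
which is $O(1)$.

In the second line of \eqref{eq:test} we may replace $\sL,\sR$ by $\bb,\cc$, at the cost $o(N)(1+\|\cD\|)$. The symmetric part of $B^{-1}T_fB$ is bounded, because $2\nabla f\cdot\nabla+\Delta f$ is antisymmetric and $B-1$ has a smooth kernel. The real part of the second line, divided by $N$, thus becomes the expectation of fixed bounded one- and two-particle operators, up to $o(1)$. Altogether $E_N/N\ge\|\cD\|^2-O(1+\|\cD\|)$. Hence $\|\cD\|$ and $\|\nabla_1\Psi\|$ are bounded.

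\smallskip
\emph{Three limits.} We claim that, along the subsequence,
\begin{equation}\label{eq:limits}
\begin{gathered}
\|\cC(J)\|^2\to4\pi\fa\int\|J[\phi]\|_2^2\,d\mu,\qquad\langle\cC(J),\mathcal{G}(T)\rangle\to0,\\
\langle\cC(J),\cD\rangle\to4\pi\fa\int\langle J[\phi],(B\phi)^2\rangle\,d\mu .
\end{gathered}
\end{equation}
The first follows from \eqref{eq:CJ} and \eqref{eq:omega}. The second quantity is $O(N\|\nabla\omega_N\|_1)$, as one sees by moving $a_y^*$ to the other side. The third quantity is
\[
\frac1N\iint\Big(-\nabla\omega_N\cdot\langle J_{xy}\Psi,a_y\nabla\bb_x\Psi\rangle+\tfrac12V_N(1-\omega_N)\langle J_{xy}\Psi,\bb_x\bb_y\Psi\rangle\Big).
\]
Replacing $a_y$ by $\bb_y$ costs $O(N\|\nabla\omega_N\|_1)$. Now integrate by parts in $x$. In the term containing $\nabla\omega_N\cdot\nabla_xJ$, write $\nabla\omega_N=-\nabla_y\omega_N$ and integrate by parts in $y$. By the kinetic energy bound, this term is $O(N\|\omega_N\|_2)$. What remains is $(2N)^{-1}\iint U_N\langle J_{xy}\Psi,\bb_x\bb_y\Psi\rangle$, which is a finite linear combination of sums
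\[
\frac1{2N^2}\sum_rN\widehat U_N(r)\,\langle a_pa_{p'}\Psi,\bb_{k+r}\bb_{k'-r}\Psi\rangle .
\]
For large $|r|$ we may replace $\bb$ by $a$, and the inner product is bounded by
\[
\|a^*_{k'-r}a_pa_{p'}\Psi\|\,\|a_{k+r}\Psi\|\le N(1+\|a_{k'-r}\Psi\|)\|a_{k+r}\Psi\| .
\]
By \eqref{eq:U} and the kinetic energy bound, the terms with $|r|>R$ contribute $O((N\ell)^{-1/2}+R^{-2})$. Each of the other terms converges, by \eqref{eq:U} and the de Finetti theorem. Letting $R\to\infty$ proves \eqref{eq:limits}.

\smallskip
\emph{Conclusion.} We use $\|\cD\|^2\ge2\Re\langle\cD',\cD\rangle-\|\cD'\|^2$ with $\cD'=\mathcal{G}(P_{L_1}B)+\cC(J)$, where $J$ is chosen with symbol $J[\phi]=P_{L_1}((P_{L_2}B\phi)^2)$. Let $N\to\infty$ using \eqref{eq:limits}, then $L_2\to\infty$ by dominated convergence, and then $L_1\to\infty$ by monotone convergence. This gives
\[
\liminf\|\cD\|^2\ge\int\big(\|\nabla B\phi\|_2^2+4\pi\fa\|B\phi\|_4^4\big)\,d\mu .
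\]
In \eqref{eq:main} we also have $|\langle\cD,\mathcal{R}\rangle|\le C\|\cD\|^2/L$ and
\[
\langle\cD,\mathcal{G}(B^{-1}-B)\rangle\to\int\langle\nabla B\phi,\nabla(B^{-1}-B)\phi\rangle\,d\mu .
\]
Finally,
\[
J^B[\phi]=(B^{-1}\phi)^2-(B\phi)^2-2(Q\phi)(B^{-1}-B)\phi,
\]
and the last term has $L^2$ norm at most $C\|\nabla B\phi\|_2/L$. With $\chi=e^{-f}B^{-1}\phi$ we have $G\chi=e^fB\phi$. Collecting all terms in the real part of \eqref{eq:test}, we find
\[
e\ge\int\big(\cE_G(\chi)-Cy(\chi)/L\big)\,d\mu .
\]
For large $L$, \eqref{eq:coer} and $e\le e_0$ imply $\int y\,d\mu\le C$. The lemma follows.
\end{proof}

For $G=1$ we have $X=0$ and $\Psi_N=\psi_N$ for every $L$. Since $\cE(\phi)\ge e_0+\|\nabla\phi\|_2^2$, Lemmas \ref{lem:trial} and \ref{lem:energy} recover
\begin{equation}\label{eq:BEC}
E_N/N\to e_0,\qquad\gamma^{(k)}_{\psi_N}\to|\varphi_0^{\otimes k}\rangle\langle\varphi_0^{\otimes k}|\quad\text{for all }k .
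\end{equation}

\subsection{A comparison principle}

\begin{proposition}\label{prop:comp}
Let $G_t=m_t+K_t$, $t_0\le t\le t_1$, be weights with $m$ and $K$ smooth in all variables. Let $\sigma$ be smooth and complex with $\int\sigma_t=0$, and put $h_t=-\Delta+W*\sigma_t$. Suppose that
\begin{equation}\label{eq:hyp}
2\Re\langle G_t\chi,h_t\chi\rangle-\langle\chi,\dot G_t\chi\rangle\ge D\big(\Im(\overline{G_t\chi}\,\chi-\sigma_t)\big)
\end{equation}
for all $t$ and all $\chi\in H^1(\T)$ with $\langle\chi,G_t\chi\rangle=1$. Then
\[
\limsup_{N\to\infty}\big[\cF(G_{t_1})-\cF(G_{t_0})\big]\le\Re\int_{t_0}^{t_1}D(\sigma_t)\,dt .
\]
\end{proposition}

\begin{proof}
The function $r=\overline{G\chi}\chi-1$ has mean zero, so
\[
D(\overline{G\chi}\chi)-2e_0=D(r)=D(r-\sigma)+2\langle G\chi,(W*\sigma)\chi\rangle-D(\sigma).
\]
Since $\widehat W\ge0$, we have $\Re D(r-\sigma)\ge-D(\Im(r-\sigma))$. Thus \eqref{eq:hyp} implies
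\begin{equation}\label{eq:HJ}
\langle\chi,\dot G\chi\rangle-2\cE_G(\chi)+2e_0\le\Re D(\sigma).
\end{equation}

Write $G=e^f(1+K')e^f$ with $m=e^{2f}$, and replace $K'$ by $P_MK'P_M$. After renormalizing $\chi$, this changes the left side of \eqref{eq:HJ} by $o_M(1)y(\chi)$. By \eqref{eq:coer}, its supremum over $\chi$ changes by $o_M(1)$, uniformly in $t$. By \eqref{eq:mono}, $\cF$ also changes by $o_M(1)$. We may therefore assume that $G_t=e^{f_t}B_t^2e^{f_t}$ as in Lemma \ref{lem:energy}, with $B_t$ smooth in $t$.

Fix a large $L$ and let $F_N(t)=N^{-1}\log\|S_t\psi_N\|^2$. Since $\|X\|=o(N)$, we have $F_N(t)=\cF(G_t)+o(1)$. As $X$ commutes with $\dot X$,
\[
\dot SS^{-1}=\dot X+e^X\sum_jT^{(j)}e^{-X},\qquad T=\partial_t(Be^f)\,(Be^f)^{-1}.
\]
By \eqref{eq:conj}, \eqref{eq:Y} and $\|\dot X\|=o(N)$, this equals $\sum_jT^{(j)}+o(N)$ in norm. Hence $F_N'(t)=2\Re\langle\Psi_N,T^{(1)}\Psi_N\rangle+o(1)$, which is bounded uniformly in $t$ and $N$. For $\chi=e^{-f}B^{-1}\phi$ we have $2\Re\langle\phi,T\phi\rangle=\langle\chi,\dot G\chi\rangle$. For each fixed $t$, Lemmas \ref{lem:trial}, \ref{lem:energy} and \eqref{eq:HJ} therefore give
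\[
\limsup_{N\to\infty}F_N'(t)\le\Re D(\sigma_t)+C/L .
\]
Integrate using Fatou's lemma, and let $L\to\infty$.
\end{proof}

\section{Preliminaries}\label{sec:prel}

\subsection{The imaginary-time system}
Since we need complex $\lambda$, we treat operators $G$ that need not be self-adjoint, and we work on the whole time axis. Let $k(t)=1+|t|^{-3/4}$. Let $\cX$ be the Banach space of continuous $\sigma:(\R\setminus\{0\})\times\T\to\mathbb{C}$ with
\[
\int\sigma_t=0,\qquad\|\sigma\|_\cX=\sup_t\,e^{|t|}k(t)^{-1}\|\sigma_t\|_\infty<\infty .
\]
Let $U_\sigma(t,s)$, $s\le t$, be the propagator of $\partial_t=\Delta-W*\sigma_t$. The Dyson series gives the pointwise bound on integral kernels
\begin{equation}\label{eq:dyson}
|U_\sigma(t,s)-e^{(t-s)\Delta}|\le\Big(\exp\Big(\|W\|\int_s^t\|\sigma_r\|_\infty\,dr\Big)-1\Big)e^{(t-s)\Delta}.
\end{equation}
For a bounded operator $G$ define
\[
\begin{aligned}
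u_t&=U_\sigma(t,-\infty)1,&w_t&=U_\sigma(0,t)^\tp G^\tp w_{0+}&&(t<0),\\
u_t&=U_\sigma(t,0)Gu_{0-},\qquad&w_t&=U_\sigma(\infty,t)^\tp1&&(t>0).
\end{aligned}
\]
The number $Z=(w_t,u_t)$ does not depend on $t$. If $Z\ne0$, we put $\Theta(\sigma,G)=uw/Z-1$.

\begin{lemma}\label{lem:inst}
The equation $\sigma=\Theta(\sigma,G)$ has a solution in $\cX$, holomorphic in $G$ and unique in a ball around $0$, in each of the following cases.
\begin{enumerate}
\item[(a)] $\|G-1\|$ is small, depending on $W$. Then $\|\sigma\|_\cX\le C(\|G1-1\|_2+\|G^\tp1-1\|_2)$.
\item[(b)] $\|G\|<R$, $|(1,G1)|>1/R$, and $\|W\|$ is small, depending on $R$. Then $\|\sigma\|_\cX\le C_R$ and $|Z-(1,G1)|\le C_R\|W\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=1-|\varphi_0\rangle\langle\varphi_0|$. We have $\|e^{t\Delta}q\|_{2\to\infty}\le Ck(t)e^{-2t}$ and
\begin{equation}\label{eq:conv}
\int_\R k(t-s)e^{-2|t-s|}k(s)e^{-|s|}\,ds\le Ck(t)e^{-|t|}.
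\end{equation}
Let $t<0$. By \eqref{eq:dyson}, $\|u_t-1\|_\infty\le Ce^t$ and $\|w_t\|_2\le C$. Duhamel's formula and \eqref{eq:conv} then give $\|qw_t\|_\infty\le Ck(t)e^t$. The case $t>0$ is symmetric. Hence $\Theta=q(uw)/Z$ is an $\cX$-valued holomorphic function of $(W*\sigma,G)$, with bounds depending only on $\|W*\sigma\|_\cX$, $\|G\|$ and $1/|Z|$.

In case (b), $\|\Theta(0,G)\|_\cX\le C_R$. For small $\|W\|$, the map $\Theta(\cdot,G)$ is a contraction of the ball of radius $C_R+1$, and the claims follow.

In case (a), $\Theta(0,1)=0$ and $\partial_\sigma\Theta(0,1)=-\cT$, where
\[
(\cT\sigma)_t=\int_\R e^{|t-s|\Delta}\,W*\sigma_s\,ds .
\]
At momentum $p\ne0$ and frequency $\tau$, the operator $1+\cT$ multiplies by $(\epsilon_p^2+\tau^2)/(|p|^4+\tau^2)$. Its inverse is the identity minus convolution in time with $\widehat W(p)p^2\epsilon_p^{-1}e^{-\epsilon_p|t|}$. As $\epsilon_p\ge p^2$, this multiplier has $L^2\to L^\infty$ norm at most $Ck(t)e^{-2|t|}$. By \eqref{eq:conv}, the inverse is bounded on $\cX$. The implicit function theorem gives the solution, together with the bound $\|\sigma\|_\cX\le C\|\Theta(0,G)\|_\cX$.
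\end{proof}

For $G=e^{zO}$ we define the holomorphic function
\[
\Lambda_{\rm cl}(z)=\log Z+\frac12\int_\R D(\sigma_t)\,dt,\qquad\Lambda_{\rm cl}(0)=0 .
\]
In case (a), its domain is a disc $|z|<\lambda_0/\|O\|$. In case (b) we take the rectangle $|\Re z|<\lambda_0/\|O\|$, $|\Im z|<1/\|O\|$, for any prescribed $\lambda_0$, with $R=2e^{\lambda_0}$. For real $z=\lambda$, uniqueness gives $\sigma_{-t}=\overline{\sigma_t}$, and so $w_{0+}=\overline{u_{0-}}$. Then \eqref{eq:w} holds and $\Lambda_{\rm cl}(\lambda)=\mathcal{A}_\lambda(\sigma)$.

\begin{lemma}\label{lem:var}
We have $|\Lambda_{\rm cl}(z)|\le C\|g\|_2^2|z|^2$ for $|z|\le c/\|O\|$, and $\Lambda_{\rm cl}''(0)=\varsigma^2$.
\end{lemma}

\begin{proof}
Let $d=|z|\|g\|_2$. The functions $G1-1$, $G^\tp1-1$, $\sigma$, $u_{0-}-1$ and $w_{0+}-1$ are $O(d)$. Since $W*\sigma_t$ has mean zero, the means of the last two are $O(d^2)$. Also $(1,G1)=1+O(d^2)$. Hence $Z=(w_{0+},Gu_{0-})=1+O(d^2)$, which gives the first claim.

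Let $\xi_t=e^{|t|\Delta}(g_1+i\operatorname{sgn}(t)g_2)$. The Dyson expansion gives $\sigma=z(1+\cT)^{-1}\xi+O(z^2)$ and
\[
Z=1+\frac{z^2}2\|g\|_2^2-z\int(\xi,W*\sigma)\,dt+\frac12\int(\cT\sigma,W*\sigma)\,dt+O(z^3).
\]
Therefore $\Lambda_{\rm cl}''(0)=\|g\|_2^2-\int(\xi,W*(1+\cT)^{-1}\xi)\,dt$. The parts of $\xi$ that are even and odd in $t$ decouple. With $\widehat W(p)=(\epsilon_p^2-|p|^4)/(2p^2)$, the result follows from
\[
\frac{\widehat W(p)}{2\pi}\int\frac{4|p|^4\,d\tau}{(|p|^4+\tau^2)(\epsilon_p^2+\tau^2)}=1-\frac{p^2}{\epsilon_p},\qquad
\frac{\widehat W(p)}{2\pi}\int\frac{4\tau^2\,d\tau}{(|p|^4+\tau^2)(\epsilon_p^2+\tau^2)}=\frac{\epsilon_p}{p^2}-1 .\qedhere
\]
\end{proof}

\subsection{Relative entropy}
For a smooth probability density $\rho>0$ on $\T$ let
\[
\mathcal{S}(\rho)=\limsup_{N\to\infty}\frac1{2N}\int\rho^{\otimes N}\log\frac{\rho^{\otimes N}}{\psi_N^2}\ \ge0 .
\]

\begin{lemma}\label{lem:ent}
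We have $\mathcal{S}(1)=0$. If $\rho_t>0$ is a smooth path of probability densities and $\partial_t\rho+\nabla\cdot(\rho b)=0$ with smooth $b$, then
\[
\mathcal{S}(\rho_{t_1})\le\mathcal{S}(\rho_{t_0})+\int_{t_0}^{t_1}\|\sqrt{\rho_t}\,b_t\|_2\,\big(\cE(\sqrt{\rho_t})-e_0\big)^{1/2}\,dt .
\]
\end{lemma}

\begin{proof}
Let $\theta=\log\psi_N$. For real bounded $\Phi\in H^1$, testing the eigenvalue equation with $\Phi^2/\psi_N$ gives
\begin{equation}\label{eq:gsr}
\|\nabla\Phi-\Phi\nabla\theta\|^2=\langle\Phi,(H_N-E_N)\Phi\rangle .
\end{equation}
For normalized $\Phi$ it follows that
\begin{equation}\label{eq:gsr2}
\|\Phi\nabla\theta\|^2\le4\|\nabla\Phi\|^2+2\sum_{i<j}\int V_N(x_i-x_j)\Phi^2+CN .
\end{equation}

Take $\Xi,\Phi$ from Lemma \ref{lem:trial} with $\phi=\sqrt{\rho_t}$, and let $\mathbf b=(b_t(x_j))_{j\le N}$. Then
\[
\frac d{dt}\int\Xi^2\log\frac{\Xi}{\psi_N}=\langle\Xi\mathbf b,\nabla\Xi-\Xi\nabla\theta\rangle .
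\]
Replacing $\Xi$ by $\Phi$ in the second argument costs at most
\[
\|\Phi-\Xi\|\big(\|\nabla\cdot(\Xi\mathbf b)\|+C\sqrt N\|\Xi\nabla\theta\|\big)=o(N),
\]
where we applied \eqref{eq:gsr2} to $\Xi$. The second claim follows from the Cauchy--Schwarz inequality, \eqref{eq:gsr}, Lemma \ref{lem:trial} and \eqref{eq:BEC}.

It remains to show that $\int\theta\ge-o(N)$. We apply \eqref{eq:gsr2} to $\Phi^2=e^{s\Delta}\nu$, where $0<s\le1$ and $\nu$ is a probability measure on $\T^N$. The potential term is at most $CNs^{-3/2}$. For $\nu=\psi_N^2$, convexity of the Fisher information gives $\|\nabla\Phi\|^2\le\|\nabla\psi_N\|^2\le CN$. Hence
\[
\Big|\frac d{ds}\int\psi_N^2\,e^{s\Delta}\theta\Big|\le2\|\nabla\Phi\|\|\Phi\nabla\theta\|\le CNs^{-3/4}.
\]
Since $\int\psi_N^2\theta\ge0$, we get $\int\psi_N^2e^{s\Delta}\theta\ge-CNs^{1/4}$.

Taking point masses for $\nu$ gives $|\nabla e^{s\Delta}\theta|^2\le e^{s\Delta}|\nabla\theta|^2\le C_sN$ everywhere. The symmetric function $N^{-1}e^{s\Delta}\theta$ is therefore a Lipschitz function of the empirical measure in the $2$-Wasserstein distance, uniformly in $N$. The empirical measure converges in probability to Lebesgue measure under the uniform law on $\T^N$, and also under $\psi_N^2$, by \eqref{eq:BEC}. Thus
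\[
\int\theta=\int e^{s\Delta}\theta=\int\psi_N^2e^{s\Delta}\theta+o(N)\ge-CNs^{1/4}-o(N).
\]
Now let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Steps 1 and 2 prove part (i). Steps 3 and 4 prove part (ii).

\subsection{Step 1}
We construct weights that satisfy \eqref{eq:hyp} along a complex solution. Let $\sigma\in\cX$ and $w_0\in L^2(\T)$. For $t\le0$ put $u_t=U_\sigma(t,-\infty)1$ and $w_t=U_\sigma(0,t)^\tp w_0$, and assume that $\sigma_t=u_tw_t-1$ for $t<0$. Then $(u_t,w_t)=1$, and $u_t,w_t\to1$ uniformly as $t\to-\infty$. By parabolic regularity and bootstrapping, $u,w,\sigma$ are smooth for $t<0$. For $\kappa_0>0$ define a positive invertible operator $A$ by
\begin{equation}\label{def:A}
\langle\chi,A\chi\rangle=|(w_0,\chi)|^2+\kappa_0\|\chi-(w_0,\chi)u_0\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:step1}
There are $\eta,\delta>0$, depending only on $W$, such that
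\[
\limsup_{N\to\infty}\cF(A)\le\Re\int_{-\infty}^0D(\sigma_t)\,dt
\]
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\kappa_0\le1+\eta$ and $\|\sigma\|_\cX+\|w_0-1\|_2\le\delta$;
\item[(b)] $\kappa_0+\|\sigma\|_\cX+\|w_0\|_2\le R$, and $\|W\|$ is small, depending on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_t=1+e^{|t|\Delta}|w_0-1|$, so that $\dot m=-\Delta m$. This factor is what allows $w_0$ to be merely in $L^2$. With a smooth function $\kappa(t)>0$ to be chosen, we define weights $G_t$ for $t<0$ by
\[
\langle\chi,G_t\chi\rangle=|\alpha|^2+\kappa s^2,\qquad\alpha=(w_t,\chi),\quad\zeta=\chi-\alpha u_t,\quad s^2=\int m_t|\zeta|^2 .
\]
The left side of \eqref{eq:hyp} is minus the time derivative of this form along $\dot\chi=-h_t\chi$. Along this flow $\alpha$ is constant and $\dot\zeta=-h_t\zeta$. So the left side of \eqref{eq:hyp} equals
\begin{equation}\label{eq:lhs}
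2\kappa\int m|\nabla\zeta|^2+2\kappa\int m\,\Re(W*\sigma)|\zeta|^2-\dot\kappa s^2 .
\end{equation}
Put $\beta=\int mu\bar\zeta$ and $\gamma=\bar\alpha-\kappa\beta$. Then $\overline{G\chi}=\gamma w+\kappa m\bar\zeta$. Since $|\alpha|^2+\kappa s^2=1$ and $m|\zeta|^2$ is real,
\begin{equation}\label{eq:im}
\Im(\overline{G\chi}\chi-\sigma)=\Im\big[-\kappa(s^2+\alpha\beta)uw+\gamma w\zeta+\kappa\alpha mu\bar\zeta\big].
\end{equation}
The right side of \eqref{eq:hyp} is at most $\|W\|$ times the squared $L^2$ norm of \eqref{eq:im}.

\smallskip
\emph{Case (a).} Assume $\frac12\le\kappa\le2$, and let $n=m-1+\delta m$. By \eqref{eq:dyson} and $\|m_t-1\|_\infty\le C\delta k(t)$,
\[
\|u-1\|_\infty\le C\delta,\qquad|w-1|+|mu-1|\le Cn,\qquad\|n\|_2\le C\delta,\qquad n^2\le C\delta k(t)\,m .
\]
As $(w,\zeta)=0$, we get $|\int\zeta|+|\beta|\le C\delta\|\zeta\|_2\le C\delta s$. For small $\delta$, the Sobolev and Poincar\'e inequalities give
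\[
s^2\le\|m\|_2\|\zeta\|_4^2\le c_0^{-1}\|\nabla\zeta\|_2^2
\]
with a universal $c_0>0$. In \eqref{eq:im}, the first term contributes at most $C\delta s$ in $L^2$, because $\|uw-1\|_2\le C\delta$. The other two terms differ from the real function $\bar\alpha\zeta+\alpha\bar\zeta$ by at most $C(|\kappa-1|+n)|\zeta|$. So the squared norm of \eqref{eq:im} is at most $C((\kappa-1)^2+\delta k)s^2$. Comparing with \eqref{eq:lhs}, we see that \eqref{eq:hyp} holds if
\begin{equation}\label{eq:kappa}
\dot\kappa\le c_0-C_1(\kappa-1)^2-C_1\delta k(t),
\end{equation}
where $C_1$ depends only on $W$.

Fix $\eta\le\frac14$ with $16C_1\eta^2\le c_0$. Let $\kappa_-=1/\int m_t$, which does not depend on $t$ and lies in $[1-\delta,1]$. Set
\begin{equation}\label{eq:kappa2}
\kappa(t)=\kappa_-+(1+2\eta-\kappa_-)e^{c_0t/4}-C_1\delta\int_{-\infty}^te^{1+r}|r|^{-3/4}\,dr .
\end{equation}
For small $\delta$ we have $|\kappa-1|\le2\eta$ and $\kappa(0)\ge1+\eta$. Moreover \eqref{eq:kappa} holds, because $k(t)\le2+e^{1+t}|t|^{-3/4}$.

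\smallskip
\emph{Case (b).} Now
\[
\|u-1\|_\infty\le C_R\|W\|,\qquad|w|\le2m,\qquad\|m\|_2\le C_R,\qquad m\le C_Rk(t).
\]
From $(u,w)=1$ we get $|\int w|\ge\frac12$. Then $(w,\zeta)=0$ implies $|\int\zeta|\le C_R\|\nabla\zeta\|_2$, and so $s\le C_R\|\nabla\zeta\|_2$. If $\kappa_-/2\le\kappa\le R+1$, the squared norm of \eqref{eq:im} is at most $C_Rks^2$. Hence \eqref{eq:hyp} holds if $\dot\kappa\le c_R-C_R\|W\|k(t)$ for a suitable $c_R>0$. We use \eqref{eq:kappa2} with $1+2\eta$ replaced by $R+1$, with $c_0/4$ replaced by $c_R/(2R+2)$, and with $C_1\delta$ replaced by $C_R\|W\|$. For small $\|W\|$ this function has the required properties, and $\kappa(0)\ge R$.

\smallskip
In both cases we apply Proposition \ref{prop:comp} on $[-T,-\tau]$. As $T\to\infty$, we have $G_{-T}\to1$ in norm, since $u$, $w$ and $\kappa m$ tend to $1$ uniformly. As $\tau\to0$, we have $(u_{-\tau},w_{-\tau})\to(u_0,w_0)$ in $L^2\times L^2$. Since $m\ge1$, this gives $A\le(1+o(1))G_{-\tau}$. The lemma follows from \eqref{eq:mono}.
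\end{proof}

\subsection{Step 2}
We derive an upper bound for complex $z$ and show that it is attained.

\begin{lemma}\label{lem:step2}
Let $z$ be in the domain of $\Lambda_{\rm cl}$. Assume that $\lambda_0$ is small enough in case (a), and that $\|W\|$ is small enough in case (b). Then
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}N^{-1}\log|\langle\psi_N,e^{zNO_N}\psi_N\rangle|\le\Re\Lambda_{\rm cl}(z).
\end{equation}
For real $z$ the limit exists and equality holds.
\end{lemma}

\begin{proof}
Let $G=e^{zO}$, and take the solution from Lemma \ref{lem:inst}. Lemma \ref{lem:step1} applies with $\kappa_0=\|G\|/|Z|$ to each of the triples
\[
(\sigma_t,\ u_t,\ w_t/Z)_{t<0}\qquad\text{and}\qquad(\sigma_{-t},\ w_{-t},\ u_{-t}/Z)_{t<0}.
\]
Let $A_-$ and $A_+$ be the corresponding operators \eqref{def:A}. Decompose $\chi=\alpha u_{0-}+\zeta$ and $\chi'=\alpha'w_{0+}+\zeta'$ with $(w_{0-},\zeta)=(u_{0+},\zeta')=0$. Since $w_{0-}=G^\tp w_{0+}$ and $u_{0+}=Gu_{0-}$, the mixed terms vanish, and
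\[
|(\chi',G\chi)|=|\alpha\alpha'Z+(\zeta',G\zeta)|\le|Z|\,\|A_+^{1/2}\chi'\|_2\,\|A_-^{1/2}\chi\|_2 .
\]
This is a bound on an operator norm, so it passes to tensor powers. As $\psi_N$ is real,
\[
N^{-1}\log|\langle\psi_N,G^{\otimes N}\psi_N\rangle|\le\log|Z|+\tfrac12\cF(A_+)+\tfrac12\cF(A_-).
\]
Lemma \ref{lem:step1} now gives \eqref{eq:upper}.

Consider the functions
\[
p_N(z)=N^{-1}\log|\langle\psi_N,e^{zNO_N}\psi_N\rangle|-\Re\Lambda_{\rm cl}(z).
\]
They are subharmonic and locally uniformly bounded above, and $p_N(0)=0$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H}, every subsequence has a further subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function $p$. Along it, $\limsup p_N\le p$ everywhere, with equality almost everywhere. Thus $p(0)\ge0$, while $p\le0$ by \eqref{eq:upper}. The maximum principle gives $p=0$, and so $p_N\to0$ in $L^1_{\rm loc}$.

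Given a real $\lambda$ in the domain, we can therefore choose $z_N\to\lambda$ with $p_N(z_N)\to0$. The matching lower bound follows from
\[
|\langle\psi_N,e^{z_NNO_N}\psi_N\rangle|\le e^{N\|O\||z_N-\lambda|}\langle\psi_N,e^{\lambda NO_N}\psi_N\rangle .\qedhere
\]
\end{proof}

Lemmas \ref{lem:step2} and \ref{lem:var} prove Theorem \ref{thm:main}(i).

\subsection{Step 3}
From now on $O$ is quasi-positive and $\lambda\ge0$, so that $G=e^{\lambda O}$ preserves positivity. For $\sigma\in\Sigma$ put
\[
\widetilde u_\sigma=u_\sigma\exp\Big(\frac12\int_{-\infty}^0D(\sigma_t)\,dt\Big),\qquad\cU=\{\widetilde u_\sigma:\sigma\in\Sigma\}.
\]
Then $\mathcal{A}_\lambda(\sigma)=\log\langle\widetilde u_\sigma,G\widetilde u_\sigma\rangle$. Along \eqref{eq:u} we have $\frac d{dt}\int\log u=\int|\nabla\log u|^2\ge0$. Jensen's inequality therefore gives, for smooth $w>0$,
\begin{equation}\label{eq:jensen}
\log(w,\widetilde u_\sigma)\ge\log(w,u_\sigma)\ge\int\log w .
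\end{equation}

\begin{lemma}\label{lem:step3}
For every $\sigma\in\Sigma$ we have $\limsup_N\cF(G)\le\mathcal{A}_\lambda(\sigma)$.
\end{lemma}

\begin{proof}
By mollification we may assume that $\sigma$ is smooth. The interaction is bounded below by $-CN$, and $E_N\le CN$. The Feynman--Kac formula thus gives $\psi_N\le e^{C\eps N}e^{\eps\Delta}\psi_N$ pointwise. Hence
\[
\cF(G)\le\cF(G^\eps)+2C\eps,\qquad G^\eps=e^{\eps\Delta}Ge^{\eps\Delta}.
\]
The operator $G^\eps$ has a non-negative symmetric kernel, and $w_0=G^\eps u_\sigma$ is smooth and positive. By the Schur test, $0\le G^\eps\le w_0/u_\sigma$.

Let $u_t$ solve \eqref{eq:u}, let $w_t=U_\sigma(0,t)^\tp w_0$, and let $G_t$ be multiplication by $w_t/u_t$. The right side of \eqref{eq:hyp} vanishes, and the left side equals $2\int uw|\nabla(\chi/u)|^2\ge0$. As $t\to-\infty$, $G_t$ converges uniformly to the constant $(w_0,u_\sigma)$. Proposition \ref{prop:comp} gives
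\[
\limsup_{N\to\infty}\cF(G^\eps)\le\log\langle u_\sigma,G^\eps u_\sigma\rangle+\int_{-\infty}^0D(\sigma_t)\,dt .
\]
Now let $\eps\to0$.
\end{proof}

\subsection{Step 4}
The lower bound rests on the overlap of $\psi_N$ with positive product functions.

\begin{lemma}\label{lem:step4}
For smooth $w_0>0$,
\[
\liminf_{N\to\infty}N^{-1}\log\langle w_0^{\otimes N},\psi_N\rangle\ge\log\inf_{u\in\cU}(w_0,u).
\]
\end{lemma}

\begin{proof}
Fix a large $T$. Consider the continuous $\rho$ on $[-T,0]\times\T$ with $0\le\rho\le R$ and $\int\rho_t=1$. Put $\sigma=\rho-1$ on $[-T,0]$ and $\sigma=0$ before. Let $u$ solve \eqref{eq:u}, and let $w_t=U_\sigma(0,t)^\tp w_0$ and $Z=(w_t,u_t)$.

We have $W*\sigma\ge-2\|v\|_\infty-8\pi\fa$, so $u$ and $w$ are bounded independently of $R$. The same is true of $1/Z$, by \eqref{eq:jensen}. For large $R$, the continuous map $\rho\mapsto uw/Z$ therefore sends this convex set into itself. It is compact by parabolic H\"older estimates. By Schauder's theorem it has a fixed point $\rho$, which is positive and, by bootstrapping, smooth.

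Let $f=\frac12\log(w/(Zu))$. The equations for $u$ and $w$ become
\[
\partial_t\rho+\nabla\cdot(2\rho\nabla f)=0,\qquad\partial_tf+|\nabla f|^2=-\frac{\Delta\sqrt\rho}{\sqrt\rho}+W*\sigma .
\]
Consequently
\[
\frac d{dt}\int\rho f=\cL(t)+\frac12D(\sigma_t),\qquad\cL:=\int\rho|\nabla f|^2+\cE(\sqrt\rho)-e_0\ge0 .
\]
At $t=-T$ we have $\int\rho f=\frac12\int\rho\log\rho\ge0$. At $t=0$ we have $f=\log(w_0/(Z\sqrt{\rho_0}))$. Hence
\begin{equation}\label{eq:action}
\int\rho_0\log\frac{w_0}{\sqrt{\rho_0}}-\int_{-T}^0\cL\,dt\ge\log(w_0,\widetilde u_\sigma).
\end{equation}
The first term is at most $\log\max w_0$. By \eqref{eq:jensen}, it follows that $\int\cL\,dt\le C$ independently of $T$. Choose $t_*$ with $\cL(t_*)\le C/T$.

We join $1$ to $\rho_{t_*}$ by the path $\varrho_s=1+s\sigma_{t_*}$, $0\le s\le1$, with $\varrho_sb_s=\nabla(-\Delta)^{-1}\sigma_{t_*}$. By convexity, $\cE(\sqrt{\varrho_s})-e_0\le C/T$. Sobolev's inequality gives $\|\sigma_{t_*}\|_2\le C$, and so $\|\sqrt{\varrho_s}\,b_s\|_2\le C(1-s)^{-1/2}$. Apply Lemma \ref{lem:ent} first to this path, and then to $\rho_t$ on $[t_*,0]$ with $b=2\nabla f$. We obtain
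\[
\mathcal{S}(\rho_0)\le CT^{-1/2}+\int_{-T}^0\cL\,dt .
\]
Jensen's inequality for the measure $\rho_0^{\otimes N}$ gives
\[
\liminf_{N\to\infty}\frac1N\log\langle w_0^{\otimes N},\psi_N\rangle\ge\int\rho_0\log\frac{w_0}{\sqrt{\rho_0}}-\mathcal{S}(\rho_0).
\]
By \eqref{eq:action}, this is at least $\log(w_0,\widetilde u_\sigma)-CT^{-1/2}$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $u_*$ minimize $\langle u,Gu\rangle$ over the closed convex hull of $\cU$ in $L^2$. Then $u_*\ge0$, and $\int u_*\ge1$ by \eqref{eq:jensen}. For convex weights $\theta_i$, the Feynman--Kac formula, H\"older's inequality and the convexity of $D$ give
\[
\widetilde u_{\sum\theta_i\sigma_i}\le\prod_i\widetilde u_{\sigma_i}^{\theta_i}\le\sum_i\theta_i\widetilde u_{\sigma_i}.
\]
Since $G$ preserves positivity, it follows that
\[
\langle u_*,Gu_*\rangle=e^{\Lambda_*},\qquad\Lambda_*=\inf_{\sigma\in\Sigma}\mathcal{A}_\lambda(\sigma).
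\]
By minimality, $(Gu_*,u)\ge e^{\Lambda_*}$ for all $u\in\cU$. Moreover $e^{\eps\Delta}\cU\subset\cU$, as one sees by shifting $\sigma$ in time. So the smooth positive function $w_0=e^{\eps\Delta}Gu_*$ satisfies $\inf_\cU(w_0,u)\ge e^{\Lambda_*}$. By the Cauchy--Schwarz inequality,
\[
\langle w_0^{\otimes N},\psi_N\rangle^2\le\langle w_0,G^{-1}w_0\rangle^N\langle\psi_N,G^{\otimes N}\psi_N\rangle .
\]
Lemma \ref{lem:step4} gives $\liminf\cF(G)\ge2\Lambda_*-\log\langle w_0,G^{-1}w_0\rangle$. The right side tends to $\Lambda_*$ as $\eps\to0$. Together with Lemma \ref{lem:step3}, this proves $\Lambda(\lambda)=\Lambda_*$.

Finally, $\Lambda$ is convex, being a limit of convex functions. Each function $\lambda\mapsto\mathcal{A}_\lambda(\sigma)-\frac12\|O\|^2\lambda^2$ is concave, so $\Lambda(\lambda)-\frac12\|O\|^2\lambda^2$ is concave too. Hence $\Lambda$ is continuously differentiable.
\end{proof}

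\end{document}
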